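\documentclass[11pt]{article}
\title{Putman's presentation theorem via covering graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\Z{\mathbb{Z}}
\newcommand\BigFreeProd{\mathop{\mbox{\Huge{$\ast$}}}}
\newcommand\hG{\widehat{G}}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ act without rotations on a simply connected simplicial complex $X$
whose quotient $X/G$ is $2$-connected.  Putman proved that $G$ is the free
product of its vertex stabilizers modulo two evident families of relations.
We give a short, elementary proof.  The group defined by these relations is a
central extension of $G$, and one correction by a $1$-cochain makes it act on
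a covering space of $X$.  This covering is trivial, which forces the
extension to be trivial too.
\end{abstract}

\section{Introduction}

An action of a group $G$ on a simply connected complex $X$ determines a
presentation of $G$ once a fundamental domain has been chosen; see
\cite{BrownPresentation}.  Putman \cite{PutmanPresentation} found that when
$X/G$ is $2$-connected, there is a presentation that involves no such choice.
It has been applied to the Torelli subgroups of mapping class groups
\cite{PutmanInfinite} and of automorphism groups of free groups
\cite{DayPutman}.  His proof, the only one we know of in the literature, is a
long combinatorial study of discs in $X/G$.  The purpose of this note is to
replace it by an argument that uses only covering spaces and simplicial
cochains.

\paragraph{Statement of theorem.}
A simplicial action of $G$ on $X$ is {\em without rotations} if any element
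that preserves a simplex fixes each of its vertices.  Write $G_s$ for the
stabilizer of a simplex $s$.  Given a vertex $v$ and $g \in G_v$, let $g_v$
be the copy of $g$ in the factor $G_v$ of the free product of all the vertex
stabilizers.  Define
\[
\Gamma = \Bigl(\BigFreeProd_{v \in X^{(0)}} G_v\Bigr) \Big/ R,
\]
where $R$ is the normal subgroup that imposes the following relations.
\begin{itemize}
\item {\em Edge relations:} $g_v = g_w$ for each edge $e=\{v,w\}$ and each
$g \in G_e$.
\item {\em Conjugation relations:} $g_v h_w g_v^{-1} = (ghg^{-1})_{g(w)}$ for
all vertices $v,w$ and all $g \in G_v$ and $h \in G_w$.
\end{itemize}
These relations hold in $G$, so $g_v \mapsto g$ defines a homomorphism
$\psi \colon \Gamma \to G$.

\begin{theorem}[Putman {\cite[Theorem 1.1]{PutmanPresentation}}]
\label{theorem:main}
Suppose that $G$ acts without rotations on a simplicial complex $X$, that $X$
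is simply connected, and that $X/G$ is $2$-connected.  Then
$\psi \colon \Gamma \to G$ is an isomorphism.
\end{theorem}

\paragraph{Comments on proof.}
Surjectivity is due to Armstrong \cite{Armstrong}.  Putman proves injectivity
by turning Armstrong's argument into a procedure for inverting $\psi$ and
checking that the result is independent of five kinds of choices.  We
construct no inverse.  Instead we observe that $K = \ker \psi$ is central,
and we assemble cosets in $\Gamma$ into a graph that covers the $1$-skeleton
of $X$ with fiber $K$.  Centrality makes the obstruction to extending this
covering over the triangles a $2$-cocycle on $X/G$, where it must be a
coboundary.  We make choices along the way, but never have to compare two of
them.  No discs, subdivisions or case distinctions are needed.

\begin{remark}
Several ingredients are classical.  Verifying a presentation by building a
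covering space out of the presented group is the method of Macbeath
\cite{Macbeath}; Ivanov \cite{Ivanov} uses a version for graphs to obtain
presentations like those of \cite{BrownPresentation}.  The centrality of $K$
is an instance of the fact that a crossed module in the sense of Whitehead
\cite{Whitehead} has central kernel.  A general cohomological theory of
extensions of complexes of groups with abelian kernel is due to Haefliger
\cite{Haefliger}.  What we add is the observation that these ideas combine to
prove Theorem \ref{theorem:main}.  No result of these papers is assumed
below.
\end{remark}

\paragraph{Relation to equivariant homology.}
Putman compares his theorem to an abelian statement that comes from the
spectral sequences of \cite[\S VII.7--8]{BrownCohomology}: under the same
hypotheses, $\HH_1(G;\Z)$ is the colimit of the groups $\HH_1(G_s;\Z)$ along
the maps induced by inclusion and conjugation.  Centrality of $K$ explains
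why this is more than an analogy.  The stabilizers for the action of $\Gamma$
on $X$ split compatibly as $K \times G_s$, so the abelian statement applied
{\em to $\Gamma$} gives $\HH_1(\Gamma;\Z) \cong K \oplus \HH_1(G;\Z)$.  All
the generators $g_v$ land in the second summand, so $K$ vanishes.  The proof
below is a direct form of this argument and does not rely on it.

\section{Simplicial preliminaries}

Let $G$ and $X$ be as in Theorem \ref{theorem:main}.  Since there are no
rotations, for each subgroup $N < G$ the space $X/N$ is a CW complex with one
cell for each $N$-orbit of simplices.  The connectivity of $X/G$ enters only
through the following two standard lemmas.

\begin{lemma}[Armstrong \cite{Armstrong}]
\label{lemma:generate}
The vertex stabilizers generate $G$.
\end{lemma}
\begin{proof}
The subgroup $N$ that they generate is normal and contains the stabilizer of
every simplex.  Hence $G/N$ permutes the cells of the connected complex $X/N$
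freely, and $X/N \to X/G$ is a regular covering with deck group $G/N$.  As
$X/G$ is simply connected, $N = G$.
\end{proof}

We write abelian groups multiplicatively.  A simplicial $1$-cochain with
values in an abelian group $A$ is thus a function $a$ on oriented edges with
$a(w,v) = a(v,w)^{-1}$, and its coboundary is
$\delta a(u,v,w) = a(u,v)\,a(v,w)\,a(w,u)$.  The group $G$ acts on cochains
through its action on $X$, and trivially on $A$.

\begin{lemma}
\label{lemma:invariant}
Every $G$-invariant $2$-cocycle on $X$ with values in $A$ is the coboundary
of a $G$-invariant $1$-cochain.
\end{lemma}
\begin{proof}
Pullback identifies the cellular cochain complex of $X/G$ with the complex of
$G$-invariant simplicial cochains on $X$.  The Hurewicz theorem gives
$\HH_1(X/G;\Z) = \HH_2(X/G;\Z) = 0$, so $\HH^2(X/G;A)$ is trivial by the
universal coefficient theorem.
\end{proof}

\section{Proof of the main theorem}

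Lemma \ref{lemma:generate} says that $\psi$ is onto, so we must show that
$K = \ker \psi$ is trivial.  Let $\Gamma$ act on $X$ through $\psi$; its
orbits are those of $G$.  For each vertex $v$, put
$\hG_v = \{g_v \mid g \in G_v\} < \Gamma$.  These subgroups generate
$\Gamma$.  Since $\psi(g_v) = g$, we have $K \cap \hG_v = 1$, and any
$\gamma \in \Gamma$ that fixes $v$ has the form $\gamma = k g_v$ with
$g = \psi(\gamma)$ and $k \in K$.

\subsection{The kernel is central}

For $\gamma \in \Gamma$ with $\psi(\gamma) = g$, we have
\begin{equation}
\label{eqn:conj}
\gamma\, h_w\, \gamma^{-1} = (g h g^{-1})_{g(w)}
\qquad (w \in X^{(0)},\ h \in G_w).
\end{equation}
Indeed, this is a defining relation when $\gamma$ lies in some $\hG_v$, and
if it holds for two elements then it holds for their product.  It follows
that $\gamma \hG_w \gamma^{-1} = \hG_{\gamma(w)}$.  Taking $g = 1$ shows that
$K$ is central in $\Gamma$, and in particular abelian.

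\subsection{Covering the 1-skeleton}
\label{section:cover}

Choose a set $U$ of representatives for the orbits of vertices, and define a
$\Gamma$-set $V$ and an equivariant surjection $p$ by
\[
V = \bigsqcup_{u \in U} \Gamma/\hG_u, \qquad
p \colon V \to X^{(0)}, \qquad p(\gamma \hG_u) = \gamma(u).
\]
The fibers $V_v = p^{-1}(v)$ have two properties.
\begin{enumerate}
\item[(a)] The stabilizer in $\Gamma$ of each point of $V_v$ is $\hG_v$.
\item[(b)] The group $K$ acts freely and transitively on $V_v$.
\end{enumerate}
For (a), the stabilizer of $\gamma \hG_u$ is
$\gamma \hG_u \gamma^{-1} = \hG_{\gamma(u)}$.  Freeness in (b) follows since
$K \cap \hG_v = 1$.  For transitivity, any two points $x,y \in V_v$ lie in
the same $\Gamma/\hG_u$, so $y = \gamma x$ for some $\gamma$.  This $\gamma$
fixes $v$, so $\gamma = k g_v$ with $k \in K$, and $y = kx$ by (a).

We now make $V$ the vertex set of a graph $Y$.  From each orbit of edges of
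$X$ choose one edge $\{v,w\}$, choose $x \in V_v$ and $y \in V_w$, and declare
all the $\Gamma$-translates of $\{x,y\}$ to be edges of $Y$.  Suppose that the
translate $\gamma\{x,y\}$ lies over $\{v,w\}$.  As there are no rotations,
$g = \psi(\gamma)$ fixes both $v$ and $w$, so by an edge relation
$\gamma = k g_v = k g_w$ for some $k \in K$.  By (a), the edges of $Y$ over
$\{v,w\}$ are therefore exactly the pairs $\{kx,ky\}$ with $k \in K$.  By
(b), these match $V_v$ bijectively with $V_w$.  Translating by $\Gamma$, we
get such a matching over every edge of $X$.  Thus $p$ extends to a
$\Gamma$-equivariant covering map $Y \to X^{(1)}$.

\subsection{Closing up the triangles}
\label{section:triangles}

Choose a point $x_v \in V_v$ for every vertex $v$.  For an oriented edge
$(v,w)$, let $a(v,w) \in K$ be the unique element such that $x_v$ is adjacent
in $Y$ to $a(v,w)\, x_w$.  Then $k x_v$ is adjacent to $k\, a(v,w)\, x_w$ for
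all $k \in K$.  In particular $a(w,v) = a(v,w)^{-1}$, so $a$ is a $1$-cochain.
Put $c = \delta a$.  Since $K$ is abelian, for each triangle $\{u,v,w\}$ and
each $x \in V_u$,
\begin{equation}
\label{eqn:holonomy}
\text{the lift of the loop $u - v - w - u$ that starts at $x$ ends at
$c(u,v,w)\, x$.}
\end{equation}
Translate this lift by $\gamma \in \Gamma$.  The result lies over
$\gamma(u) - \gamma(v) - \gamma(w) - \gamma(u)$, and because $K$ is central it
runs from $\gamma x$ to $c(u,v,w)\, \gamma x$.  By \eqref{eqn:holonomy} and
(b), we get $c(\gamma(u),\gamma(v),\gamma(w)) = c(u,v,w)$.  So $c$ is a
$G$-invariant $2$-cocycle, and Lemma \ref{lemma:invariant} gives a
$G$-invariant $1$-cochain $b$ with $\delta b = c$.

Define a second graph $Y'$ on $V$ as follows: over an edge $\{v,w\}$ of $X$,
join $x \in V_v$ to $y \in V_w$ when $x$ is adjacent in $Y$ to $b(v,w)\, y$.
This rule is symmetric because $Y$ is $K$-invariant and
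$b(w,v) = b(v,w)^{-1}$.  It is $\Gamma$-invariant because $Y$ and $b$ are
$\Gamma$-invariant and $K$ is central.  Hence $Y' \to X^{(1)}$ is again a
$\Gamma$-equivariant covering.  The cochain that plays the role of $a$ for
$Y'$ is $ab^{-1}$, and $\delta(ab^{-1}) = 1$.  By \eqref{eqn:holonomy} applied
to $Y'$, every lift to $Y'$ of the boundary of a triangle is closed.

\subsection{The kernel is trivial}
\label{section:trivial}

Since $X$ is simply connected, any closed edge path in $X$ can be reduced to a
constant one by inserting and deleting backtracks and boundaries of
triangles.  All of its lifts to $Y'$ are therefore closed.  As $X$ is
connected, it follows that a component $Z$ of $Y'$ contains exactly one point
$z_v$ of each fiber $V_v$.

By (a), the subgroup $\hG_v$ fixes $z_v$, so it preserves $Z$.  These
subgroups generate $\Gamma$, so all of $\Gamma$ preserves $Z$.  For $k \in K$
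and any vertex $v$, the point $k z_v$ thus lies in $Z \cap V_v = \{z_v\}$, and
$k = 1$ by (b).  This proves Theorem \ref{theorem:main}. \qed

\begin{remark}
If $X/G$ is assumed only to be simply connected, the same proof shows that $K$
is a central subgroup and a quotient of the cokernel of
$\HH_2(X;\Z) \to \HH_2(X/G;\Z)$.  Indeed, evaluating $c$ gives a homomorphism
$\theta \colon \HH_2(X/G;\Z) \to K$, which kills the image of $\HH_2(X;\Z)$
because $c = \delta a$ on $X$.  Let $L$ be the image of $\theta$.  The class
of $c$ in $\HH^2(X/G;K/L) = \Hom(\HH_2(X/G;\Z),K/L)$ is trivial, so
\S\S\ref{section:triangles}--\ref{section:trivial} apply to the action of
$\Gamma/L$ on $Y/L$ and give $K = L$.
\end{remark}

\end{document}
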